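# A short proof that Edge Dominating Set is solvable in $O^*(2.3147^k)$ time and polynomial space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Xiao, Kloks and Poon stated in the title. It uses one kind of branching step and one inequality about graphs of maximum degree three. The only outside result needed is that maximum matchings can be found in polynomial time.

## 1. Introduction

An *edge dominating set* of a graph $G$ is a set $M$ of edges whose set $V(M)$ of endpoints is a vertex cover of $G$. The notation $O^*$ hides polynomial factors.

**Theorem** (Xiao, Kloks and Poon [8]). *Given a graph $G$ and an integer $k\ge 0$, a deterministic algorithm finds an edge dominating set with at most $k$ edges, or reports that none exists, in $O^*(2.3147^k)$ time and polynomial space.*

**Known results.** Earlier bounds were $O^*(2.6181^k)$ by Fernau [3], $O^*(2.4181^k)$ by Fomin, Gaspers, Saurabh and Stepanov [4], and $O^*(2.3819^k)$ by Binkele-Raible and Fernau [1].

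The paper [8] also contains a simple algorithm, but its bound is only $O^*(2.3715^k)$. To reach the theorem, [8] adds a subroutine with seven prioritized branching rules. An appendix analyses this subroutine in eight lemmas and about twenty recurrences.

Iwaide and Nagamochi [5] obtain $O^*(2.2351^k)$ time and polynomial space in a 36-page paper. Recently, Kundu, Panolan, Saurabh and Zehavi [6] obtained time $O^*(2^{o(k)})$ under a quantitative assumption drawn from newly reported subexponential SAT algorithms. Their proof also uses representative families and a sparsification theorem, and their theorem does not assert polynomial space. The proof in [8] is the simplest earlier proof of the theorem that I know.

**What is new.** The contribution is a simpler proof of the full theorem. The bound of [5] is not matched. There are two simplifications.

1. A potential function on path components reduces the subroutine and appendix of [8] to a single inequality, Lemma 2. The algorithm takes any branching that satisfies it. Its proof looks only one step ahead, with no priorities among rules and no composed recurrences.
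2. We give vertices multiplicative prices, and check one edge at a time that the prices of the two endpoints have a large product. This replaces the two budgets of [8], its separate enumeration of subsets of paths, and its binomial estimates.

**What is borrowed.** Branching towards a vertex cover and finishing by matching is the standard approach [3, 7]. Lemma 1 is a special case of a lemma of van Rooij and Bodlaender [7], and we include its proof. From [8] we take the plan of first removing degrees above three and treating three-vertex paths separately. The branchings on tails and 4-cycles, and the edge count in Case 4 below, also come from [8]. The potential is in the spirit of measure and conquer (see [1]), and the final count is the usual proof of Kraft's inequality.

**Conventions.** Graphs are finite and simple. We assume that the input graph $G$ has no isolated vertices, since these can be deleted. We write $P_n$ for the path on $n$ vertices, and $P_0$ is the empty graph.

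A *biclique* $(A,B)$ is a pair of disjoint nonempty vertex sets such that every vertex of $A$ is adjacent to every vertex of $B$. It need not be induced. The *star at* a non-isolated vertex $v$ is the biclique $(\{v\},N(v))$. All branching rests on one fact:

> Every vertex cover contains all of $A$ or all of $B$.

Indeed, a cover that misses $a\in A$ and $b\in B$ would miss the edge $ab$.

## 2. Finishing by matching

**Lemma 1.** *If $C\subseteq V(G)$ and $G-C$ has maximum degree at most $1$, then a smallest edge dominating set $M$ with $C\subseteq V(M)$ can be found in polynomial time.*

*Proof.* Call the singletons $\{c\}$ with $c\in C$, and the edges $\{u,v\}$ of $G-C$, *targets*. They are pairwise disjoint vertex sets. An edge set $M$ is an edge dominating set with $C\subseteq V(M)$ exactly when every target is met by an edge of $M$.

Let $s$ be the number of targets. Form a graph on the targets by joining two of them whenever some edge of $G$ meets both. Compute a maximum matching of this graph [2], and let $\nu$ be its size. Taking one edge of $G$ for each matched pair and one for each unmatched target gives a solution with at most $s-\nu$ edges.

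Conversely, given a solution $M$, assign each target to an edge of $M$ that meets it. Each edge receives at most two targets, and the edges that receive two define a matching on the targets. Hence $s\le |M|+\nu$. ∎

## 3. One inequality for maximum degree three

Put
$$t=0.65729,\qquad \delta=t+t^2 .$$
Then $0.43203<t^2<0.43204$, $\ t^3<0.28397$ and $1<\delta<1.09$. These estimates give $t^{-2}<2.3147$ and
$$t\delta+t^3\le 1, \tag{1}$$
$$t+t^3\delta^2\le 1, \tag{2}$$
$$t^2(\delta+\delta^2)\le 1. \tag{3}$$
The value of $t$ is the root of $t^2+2t^3=1$, the equality case of (1), rounded down.

Define
$$p_0=p_1=1,\qquad p_2=t,\qquad p_3=\delta,\qquad p_n=t^2(p_{n-3}+p_{n-4})\quad (n\ge4).$$
Then
$$p_n\le 1/\delta\qquad\text{for all } n\notin\{0,1,3\}. \tag{4}$$
For $n=2$ this follows from (1). For $n\ge4$, at most one of $n-3$ and $n-4$ equals $3$, so induction and (3) give $p_n\le t^2(1+\delta)\le1/\delta$.

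The *potential* $\Phi(H)$ of a graph $H$ is a product over its components. A component $P_n$ contributes $p_n$, and a component that is not a path contributes $1$. In particular, **a $P_3$ contributes $\delta$, and every other component contributes at most $1$.**

**Lemma 2.** *Every graph $H$ of maximum degree $2$ or $3$ has a biclique $(A,B)$ such that*
$$t^{|A|}\,\Phi(H-A)+t^{|B|}\,\Phi(H-B)\ \le\ \Phi(H). \tag{5}$$

*Proof.* Since $\Phi$ is multiplicative over components, we may assume that $H$ is connected and has $n\ge3$ vertices. Write $S$ for the left side of (5). Unless $H$ is a path, the goal is $S\le1$.

**Case 1: $H$ is a path.** If $n=3$, the star at the middle vertex gives $S=t+t^2=p_3$. If $n\ge4$, the star at the third vertex gives $S=t\,p_2\,p_{n-3}+t^2p_{n-4}=p_n$.

**Case 2: $H$ is a cycle and $n\ne4$.** Any star gives $S=t\,p_{n-1}+t^2p_{n-3}$. For $n=3$ this is $2t^2$, and for $n=6$ it is $2t^2\delta$. Both are at most $1$ by (3). For all other $n$, (4) gives $S\le(t+t^2)/\delta=1$.

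**Case 3: $H$ is not a path, and $H-v$ has a $P_3$ component for some vertex $v$.** This case includes the 4-cycle. Let the component be $abc$, with middle vertex $b$, and put $R=H-\{a,b,c\}$. The graph $R$ is connected, and $v$ has at most two neighbours in $R$. So $R-v$ has at most two components, and
$$\Phi(R)\le\delta,\qquad \Phi(R-v)\le\delta^2 .$$

Suppose that $v$ is not adjacent to $b$. Take $A=N(v)\cap\{a,c\}$ and $B=\{b,v\}$. If $|A|=1$, then $H-A$ is $R$ plus an isolated edge. If $|A|=2$, it is $R$ plus an isolated vertex. Either way, (3) gives
$$S=t^2\,\Phi(R)+t^2\,\Phi(R-v)\le t^2(\delta+\delta^2)\le 1 .$$

Suppose that $v$ is adjacent to $b$. Take the star at $b$. The graph $H-b$ consists of a component $K\supseteq R$ and possibly some isolated vertices, so
$$S=t\,\Phi(K)+t^3\,\Phi(R-v).$$
If $K$ is not a $P_3$, then $S\le t+t^3\delta^2\le1$ by (2). If $K$ is a $P_3$, then $R-v$ has at most two vertices, and $S\le t\delta+t^3\le1$ by (1).

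**Case 4: none of the above.** Then $H$ has a vertex $v$ of degree $3$. If $H$ is not 3-regular, connectivity lets us choose $v$ with a neighbour of degree at most $2$. We claim that $H-N(v)$ has at most two $P_3$ components. To see this, count the edges between $N(v)$ and these components.

- If $H$ is 3-regular, there are at most $6$ such edges, and each $P_3$ component uses exactly $5$.
- Otherwise there are at most $5$ such edges, and each $P_3$ component uses at least $2$, because a component attached by a single edge would put us in Case 3.

This proves the claim. Also, $H-v$ has no $P_3$ component, since Case 3 does not apply. So the star at $v$ gives $S\le t+t^3\delta^2\le1$ by (2). ∎

Both sides of a biclique in $H$ have at most three vertices. A biclique satisfying (5) can therefore be found in polynomial time by trying them all.

## 4. Proof of the theorem

### The search tree

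Each node of the tree holds a set $C\subseteq V(G)$ in which every vertex has a *price*. We write $H=G-C$. At the root, $C=\varnothing$.

To *branch on a biclique $(A,B)$ of $H$ at price $x$* is to create two children, with sets $C\cup A$ and $C\cup B$, and to give each newly added vertex the price $x$. Along every path from the root we run three phases in order, never returning to an earlier one.

1. While $H$ has a vertex of degree at least $4$, branch on the star at that vertex, at price $0.72$.
2. While $H$ has a $P_3$ component, branch on the star at its middle vertex, at price $0.61$.
3. While $H$ has a vertex of degree at least $2$, branch on a biclique satisfying (5), at price $t$.

An internal node belongs to the phase in which it branches, and leaves belong to Phase 3. At a leaf, $H$ has maximum degree at most $1$, so Lemma 1 applies.

Let $\pi$ be the product of the prices of the vertices in $C$. The *weight* of a node is
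$$w=\begin{cases}\pi&\text{in Phases 1 and 2,}\\ \pi\,\Phi(H)&\text{in Phase 3.}\end{cases}$$

**Claim A.** *The root has weight at most $1$. The weights of the two children of a node sum to at most the weight of that node.*

*Proof.* When Phase 3 begins, $H$ has no $P_3$ component, so $\Phi(H)\le1$. Hence $w\le\pi$ at the root and at every child of a node in Phase 1 or 2. For those two phases, the claim now follows from
$$0.72+0.72^4<1\qquad\text{and}\qquad 0.61+0.61^2<1 .$$
For Phase 3 it is inequality (5). ∎

**Claim B.** *For every edge dominating set $M$, some leaf has $C\subseteq V(M)$ and weight at least $t^{2|M|}$.*

*Proof.* The vertex cover $V(M)$ contains a side of every biclique. So we can walk from the root to a leaf while keeping $C\subseteq V(M)$.

At this leaf, $H$ consists of isolated edges and isolated vertices. For each edge of $H$, choose one endpoint in $V(M)$ and give it price $t$. Give all other vertices of $H$ price $1$. Now every vertex $v$ of $G$ has a price $x(v)\le1$, and the weight of the leaf is
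$$w=\prod_{v\in V(M)}x(v)\ \ge\ \prod_{uv\in M}x(u)\,x(v).$$

It remains to show that $x(u)x(v)\ge t^2$ for every edge $uv$ of $G$. The only price below $t$ is $0.61$, so we may assume that $x(u)=0.61$.

A step of Phase 2 leaves only isolated vertices of one component and does not change the others. Hence $u$ lies in a $P_3$ that was already a component of $H$ when Phase 1 ended. Its neighbour $v$ therefore either entered $C$ in Phase 1 or lies in the same $P_3$. In the first case $x(v)=0.72$. In the second case $v$ became isolated when $u$ entered $C$, so $x(v)=1$. In both cases
$$x(u)\,x(v)\ge 0.61\cdot0.72=0.4392>t^2. \qquad ∎$$

### The algorithm

Let $n=|V(G)|$. We may assume that $k\le n$, since otherwise any maximal matching is a solution.

> Traverse the tree depth first, discarding every node of weight less than $t^{2k}$ together with its subtree. At each remaining leaf, apply Lemma 1. If the result has at most $k$ edges, return it. If this never happens, report that there is no solution.

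**Correctness.** Any returned set is a solution. Conversely, suppose that $M$ is an edge dominating set with $|M|\le k$. The leaf given by Claim B has weight at least $t^{2k}$. By Claim A, so do all its ancestors, and the leaf is not discarded. At this leaf, Lemma 1 yields a solution with at most $|M|$ edges.

**Time and space.** By Claim A, the weights at any one depth sum to at most $1$. So at most $t^{-2k}\le2.3147^k$ nodes are kept at each depth. The depth is at most $n$, because $C$ grows at every step. All weights and potentials are rational numbers with $O(n)$ digits, so processing a node and generating its two children takes polynomial time in exact arithmetic. The total time is $O^*(2.3147^k)$. The depth-first traversal stores only the current path from the root, so it uses polynomial space. This proves the theorem. ∎
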